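\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\numberwithin{equation}{section}

\def\phi{\varphi}
\def\Q{{\bf Q}}\def\Z{{\bf Z}}\def\N{{\bf N}}\def\R{{\rm R}}
\newcommand{\so}{\mathscr{O}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\bF}{\breve{F}}
\newcommand{\eet}{\mathrm{\acute{e}t}}
\newcommand{\dr}{\mathrm{dR}}
\newcommand{\hk}{\mathrm{HK}}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\HTlog}{\mathrm{HTlog}}
\newcommand{\dLog}{\mathrm{dLog}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\Pic}{\mathrm{Pic}}
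\newcommand{\dlog}{d\log}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\rg}{\R\Gamma}
\newcommand{\sot}{\otimes^{\Box}}
\newcommand{\wt}{\widetilde}

\begin{document}
\title[On the image of the Hodge-Tate logarithm]{On the image of the Hodge-Tate logarithm\\ for smooth rigid spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the image of Heuer's Hodge-Tate logarithm on the $v$-Picard group of an arbitrary smooth rigid analytic space. It contains the closed $1$-forms, and the quotient is a module of bounded $2$-forms given by Chern classes. The same holds in higher degrees under a vanishing condition on coherent cohomology, and an example shows that the condition cannot be dropped. This extends a theorem of Ertl, Gilles and Nizio{\l}, which treats principal units on Stein spaces. The quotient vanishes for algebraic varieties. For polydiscs we compute it in terms of big Witt vectors. We also show that, already for Stein spaces, principal units do not give the whole image.
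\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $K$ be a complete discretely valued field of mixed characteristic $(0,p)$ with perfect residue field $k$, and let $C$ be the completion of an algebraic closure of $K$. We fix an isomorphism $\Z_p(1)\simeq\Z_p$ and omit Tate twists.

For a smooth rigid space $X$ over $C$, Heuer \cite{Heu22} compares analytic line bundles with $v$-line bundles through an exact sequence
\begin{equation}\label{heuer}
0\to \Pic_{\rm an}(X)\to \Pic_v(X)\xrightarrow{\HTlog}\Omega^1(X).
\end{equation}
He shows that the image of $\HTlog$ always contains the exact forms. It is everything for proper spaces and for curves, and for affine space it is the group of closed forms. He asked whether the last statement holds for all Stein spaces.

There are similar maps $\HTlog_G:H^i_v(X,G)\to\Omega^i(X)$ in all degrees $i\geq1$, where $G$ is either $\so^\times$ or the sheaf of principal units $U=1+\mathfrak m\so^+$. We drop the index when $G=\so^\times$. Ertl, Gilles and Nizio{\l} proved the following.

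\begin{theorem}[{\cite[Th.\,1.4]{EGN}}]\label{egn}
If $X$ is smooth and Stein and $i\geq 1$, there is an exact sequence
\[0\to\Omega^i(X)^{d=0}\to\im(\HTlog_U)\xrightarrow{\Exp}\im(\Exp)\cap\im(\iota)\to0,\]
where $\Exp:\Omega^i(X)\to H^{i+1}_v(X,\Q_p)$ is the Bloch-Kato exponential and $\iota$ is the map $H^{i+1}_v(X,\Z_p)\to H^{i+1}_v(X,\Q_p)$.
\end{theorem}

They also showed that the last term is non-zero for open polydiscs of dimension $>i$, so that the answer to Heuer's question is negative. Their theorem assumes that $X$ is Stein, and it concerns $U$ rather than $\so^\times$. The last term is not computed in any case where it is non-zero. We address these three points.

Put $G^\flat=\varprojlim_{x\mapsto x^p}G$; this is an extension of $G$ by $\Z_p$. Let $\dLog:H^j_v(X,\Z_p)\to\Omega^j(X)$ be induced by the Hodge-Tate map, and set
\[\sI^i_G(X):=\dLog\big(\Ker(H^{i+1}_v(X,\Z_p)\to H^{i+1}_v(X,G^\flat))\big)\subset\Omega^{i+1}(X).\]
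Call a form \emph{integral} if its pullback along every map from a unit polycircle $\TT^n={\rm Spa}\,C\langle T_1^{\pm1},\dots,T_n^{\pm1}\rangle$ has coefficients of norm $\leq1$ in the basis $\dlog T_I$. Our main result is:

\begin{theorem}\label{main}
Let $X$ be a smooth rigid space over $C$, let $i\geq1$, and let $G\in\{U,\so^\times\}$. Assume that
\begin{equation}\label{hyp}
H^a(X,\Omega^{i-a})=0\quad\text{for }2\leq a\leq i.
\end{equation}
Then there is an exact sequence
\[0\to\Omega^i(X)^{d=0}\to\im(\HTlog_G)\xrightarrow{\ d\ }\sI^i_G(X)\to0.\]
The forms in $\sI^i_G(X)$ are integral, and $\Omega^i(X)^{d=0}$ is the largest $p$-divisible subgroup of $\im(\HTlog_G)$.
\end{theorem}

Condition \eqref{hyp} is empty for $i=1$. Thus, for line bundles, the theorem applies to \emph{every} smooth rigid space. In particular it answers, in this generality, the question on homologically trivial line bundles raised in \cite[Rem.\,4.11]{EGN} (Corollary~\ref{pic0}). For Stein spaces and affinoids, \eqref{hyp} holds in all degrees. In that case we recover Theorem~\ref{egn} and obtain its analogue for $\so^\times$ (Corollary~\ref{stein}).

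The next theorem computes the image in two cases, and shows that Theorem~\ref{main} cannot be simplified.

\begin{theorem}\label{second}
\begin{enumerate}
\item Let $X$ be smooth and Zariski open in a proper rigid space, for instance the analytification of any smooth algebraic variety. Then $\sI^i_G(X)=0$ for all $i\geq 1$. In particular, there is an exact sequence
\[0\to\Pic_{\rm an}(X)\to\Pic_v(X)\to\Omega^1(X)^{d=0}\to0.\]
\item For the open unit polydisc $D^n$ and all $i\geq1$,
\[\sI^i_G(D^n)\simeq\prod_m\WW(\so_C)^{\oplus\binom{s(m)-1}{i}}.\]
Here $m$ runs through the primitive vectors of $\N^n$, $s(m)$ is the number of non-zero entries of $m$, and $\WW(\so_C)=1+z\so_C[[z]]$ is the group of big Witt vectors. For both open and closed polydiscs, the image of $\HTlog$ is given by an explicit condition on Taylor coefficients (Theorem~\ref{disc}).
\item There is a smooth Stein space for which $\im(\HTlog_U)\neq\im(\HTlog)$ in degree $1$.
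\item For each $i\geq2$, there is a smooth partially proper space carrying an exact $i$-form that is not in the image of $\HTlog$.
\end{enumerate}
\end{theorem}

By (4), the assertion that closed $i$-forms always lie in the image is true for $i=1$ and false for every $i\geq2$. The example is built from a smooth rigid space that does not lift to $B_\dr^+/t^2$. When \eqref{hyp} fails, we do not determine which closed forms lie in the image, and we do not decide whether an example as in (4) can be defined over $K$.

The vanishing in (1) was proved in \cite[\S5.1]{EGN} for $G=U$ when $X$ is in addition Stein. For proper $X$, Gerth \cite{Ger24} proved that $\HTlog$ is surjective in all degrees. Gilles and Junger \cite{GJ26} used Theorem~\ref{egn} to compute the $\mathbb G_m$-cohomology of tori and of Drinfeld spaces. For affinoids, the inclusion of the closed $1$-forms in the image is announced in the introduction of an arXiv version of \cite{Heu22}.

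\medskip
The proof of Theorem~\ref{main} has two parts. The first is a local computation: $d\circ\HTlog$ is the Hodge-Tate image of the Chern class. The second is to lift closed forms to the cohomology of $U^\flat=\BB^{\phi=p}$, a sheaf already used for this purpose in \cite{Heu22} and \cite{EGN}. As in \cite{EGN}, this comes down to a bound on the slopes of Hyodo-Kato cohomology, and we rely on the comparison theorem of Bosco \cite{Bos23}. But we can no longer exhaust $X$ by dagger affinoids with finite dimensional cohomology. Instead, we split the local Hyodo-Kato groups into a finite dimensional part of maximal slope and a part on which $p^i\phi^{-1}$ is topologically nilpotent. We then show that this splitting survives descent. Theorem~\ref{second} is proved in Section~\ref{examples}.

\subsubsection*{Notation and conventions}
Rigid spaces are adic spaces over $C$. As in \cite{EGN}, they are separated, taut and countable at infinity, hence paracompact. We write $\nu:X_v\to X_\eet$ for the projection. From now on cohomology is $v$-cohomology, except for coherent sheaves and where indicated. We put $W=W(\overline k)$ and $\bF=W[1/p]$, with Frobenius $\sigma$. The chosen generator of $\Z_p(1)$ is $\varepsilon=(\zeta_{p^n})_n$, and $t=\log[\varepsilon]$. For $I=\{a_1<\dots<a_j\}$ we write $T_I=T_{a_1}\cdots T_{a_j}$ and $\dlog T_I=\dlog T_{a_1}\wedge\dots\wedge\dlog T_{a_j}$.

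\section{Preliminaries}
In this section $X$ is a smooth rigid space and $G\in\{U,\so^\times\}$.

\subsection{The Hodge-Tate logarithm}
The exact sequence $0\to\Z_p\to G^\flat\to G\to0$ defines Chern class maps
\[c:H^j(X,G)\to H^{j+1}(X,\Z_p).\]
For a unit $f$ we put $\delta(f)=c(f)\in H^1(X,\Z_p)$. By \cite[Prop.\,3.23, Lem.\,3.24]{Sch13}, there is an isomorphism of graded $\so_X$-algebras $\HT:\bigoplus_j\R^j\nu_*\so\simeq\bigoplus_j\Omega^j$ with $\HT(\delta(f))=\dlog f$. (Other sign conventions do not change the images that we study.) We also write $\HT$ for the induced map $H^j(X,\so)\to\Omega^j(X)$. The map $\dLog$ is its composite with $H^j(X,\Z_p)\to H^j(X,\so)$, so it factors through $H^j(X,\Q_p)$.

The map $\log:U\to\so$ is surjective with kernel $\mu_{p^\infty}$. There is a map $\exp:\so\to\so^\times[1/p]$ such that $\exp\circ\log$ is the natural map. By \cite[Lem.\,2.18, Prop.\,2.21]{Heu22} and \cite[Th.\,1.7]{Heu21}, for $j\geq1$ these maps induce isomorphisms
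\begin{equation}\label{higher}
\Omega^j\simeq\R^j\nu_*\so\simeq\R^j\nu_*U\simeq\R^j\nu_*\so^\times\simeq\R^j\nu_*(\so^\times[1/p]).
\end{equation}
The map $\HTlog_G$ is the resulting edge map of the Leray spectral sequence.

\subsection{Period sheaves}
Let $\BB$ be the sheaf of functions on the Fargues-Fontaine punctured disc, and let $B=\BB(C)$. We use the following standard facts (see \cite[\S II.2]{FS21} and \cite{LB18}). The sheaf $\BB$ is $t$-torsion-free, and it is acyclic on affinoid perfectoids. Its Frobenius $\phi$ is bijective, and $\phi(t)=pt$. The maps $\theta\phi^n$, $n\in\Z$, give an isomorphism
\begin{equation}\label{modt}
\BB/t\simeq\prod_{\Z}\so,
\end{equation}
under which $\phi$ is the shift. There is an exact sequence
\begin{equation}\label{fund}
0\to U^\flat\xrightarrow{x\mapsto\log[x]}\BB\xrightarrow{\phi-p}\BB\to0,
\end{equation}
which remains exact on sections over affinoid perfectoids, and $\theta(\log[x])=\log x^\sharp$. Finally, $\phi-1$ is surjective on $B$.

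\subsection{Chern classes}
\begin{lemma}\label{bock}
The connecting map $\beta:\R^j\nu_*\so\to\R^{j+1}\nu_*\so$ of the sequence $0\to\so\xrightarrow{t}\BB_\dr^+/t^2\to\so\to0$ is the de Rham differential.
\end{lemma}
\begin{proof}
The map $\beta$ is a derivation for the cup product. It kills the classes $\delta(g)$, since they come from $\Z_p$. The Teichm\"uller map sends the extension $(\so^\times)^\flat$ of $\so^\times$ by $\Z_p$ to the extension $(\BB_\dr^+/t^2)^\times$ of $\so^\times$ by $1+t\so$, and $[\varepsilon]=1+t$ there. Hence $\beta(f)/f=\delta(f)$, that is $\beta(f)=df$, for every unit $f$. Locally, every form is a sum of forms $f\,\dlog g_1\wedge\dots\wedge\dlog g_j$ in which $f$ and the $g_a$ are units.
\end{proof}

For Stein spaces and $G=U$, the next formula is implicit in \cite[Rem.\,4.8]{EGN}.

\begin{proposition}\label{curv}
For $i\geq1$ and $\alpha\in H^i(X,G)$, we have $d\,\HTlog_G(\alpha)=\dLog(c(\alpha))$.
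\end{proposition}
\begin{proof}
The claim is \'etale local, so by \eqref{higher} we may assume that $G=U$. The map $x\mapsto\log[x]$ sends the extension $0\to\Z_p\to U^\flat\to U\to0$ to the extension of Lemma~\ref{bock}. It induces the inclusion $\Z_p\subset\so$ on the left and $\log$ on the right. Now compare the connecting maps.
\end{proof}

\subsection{Integral forms}\label{circle}
The polycircle $\TT^n$ has a perfectoid cover with ring $A=C\langle T_1^{\pm1/p^\infty},\dots,T_n^{\pm1/p^\infty}\rangle$ and group $\Gamma={\rm Hom}(\Z^n,\Z_p)$. For $\Sigma\subset\Z[1/p]^n$, let $A_\Sigma$ be the closed span of the monomials with exponent in $\Sigma$, and let $\pr_\Sigma:A\to A_\Sigma$ be the projection. It is $\Gamma$-equivariant. We identify $\Omega^j(\TT^n)$ with $C\langle T^{\pm1}\rangle\otimes\wedge^j\Z^n$ using the $\dlog T_a$.

Let $a$ be a continuous cocycle representing a class in $H^j(\TT^n,\so)=H^j_{\rm cts}(\Gamma,A)$, and let $\omega$ be the image of this class under $\HT$. If $\gamma_1,\dots,\gamma_j\in\Gamma$ act trivially on $A_\Sigma$, then
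\begin{equation}\label{alt}
\sum_{\tau\in\mathfrak S_j}{\rm sgn}(\tau)\,\pr_\Sigma\, a(\gamma_{\tau(1)},\dots,\gamma_{\tau(j)})=\pm\langle\pr_\Sigma\,\omega,\gamma_1\wedge\dots\wedge\gamma_j\rangle.
\end{equation}
Indeed, this is clear for the cocycles $f\cdot\delta(T_{a_1})\cup\dots\cup\delta(T_{a_j})$ with $f\in C\langle T^{\pm1}\rangle$, and the left side vanishes on coboundaries.

\begin{lemma}\label{integral}
The image of $\dLog$ consists of integral forms. If $p^{-r}\omega$ is integral for all $r$, then $\omega=0$.
\end{lemma}
\begin{proof}
For the first claim we may take $X=\TT^n$. A class $z\in H^j(X,\Z_p)$ maps to $H^j(X,\so^+)$, which is almost isomorphic to $H^j_{\rm cts}(\Gamma,A^\circ)$. So, for every $\varpi\in\mathfrak m$, the class $\varpi z$ is represented by an $A^\circ$-valued cocycle. Apply \eqref{alt} with $\Sigma=\Z^n$, and let $|\varpi|\to1$. For the second claim, note that every connected component of $X$ contains an open affinoid isomorphic to a polycircle, and that $\omega$ vanishes on it.
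\end{proof}

\section{Closed forms}
In this section we fix $i\geq1$ and prove:

\begin{theorem}\label{closed}
Let $X$ be a smooth rigid space satisfying \eqref{hyp}. Then the image of $H^i(X,U^\flat)\to H^i(X,U)\to\Omega^i(X)$ is $\Omega^i(X)^{d=0}$.
\end{theorem}

The image consists of closed forms by Proposition~\ref{curv}, because $c$ kills the classes coming from $U^\flat$. For the other inclusion we may assume that $X$ is connected.

\subsection{Hyodo-Kato cohomology}
We write $\sot$ for the solid tensor product over $\bF$. We use the following facts from \cite[App.\,A]{Bos21}, in particular Cor.\,A.65 and Prop.\,A.68 there. Fr\'echet spaces are flat for $\sot$. For two Fr\'echet spaces, $\sot$ is the completed projective tensor product. A surjection of Fr\'echet spaces is a surjection of solid modules.

Call an affinoid \emph{small} if it is the generic fibre of a connected affine formal scheme that is \'etale over
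\[\so_C\langle T_0,\dots,T_r,T_{r+1}^{\pm1},\dots,T_d^{\pm1}\rangle/(T_0\cdots T_r-p^q),\qquad q\in\Q_{>0}.\]
Every smooth quasi-compact space has a finite \'etale covering family of small affinoids (\cite{Tem17}, \cite[Prop.\,2.8]{CN20}). Hence $X$ has an \'etale hypercover $X_\bullet$ in which each $X_a$ is a countable disjoint union of small affinoids. We fix one.

Put $H^j_B(X)=H^j(X_\eet,{\rm L}\eta_t\R\nu_*\BB)$. The following theorem of Bosco builds on the Hyodo-Kato cohomology of Colmez and Nizio{\l} \cite{CN21}.

\begin{theorem}[{\cite[Th.\,3.14, Th.\,4.1]{Bos23}}]\label{bosco}
There is a complex $\rg_\hk(X)$ of solid $\bF$-vector spaces, with a semilinear automorphism $\phi$ and an operator $N$ such that $N\phi=p\phi N$. It is functorial in $X$, satisfies \'etale hyperdescent, and has the following properties.
\begin{enumerate}
\item If $X$ is small, it is the rational log-crystalline cohomology of the special fibre over the log point $W^0$. Moreover $N$ is nilpotent, of order bounded in terms of $\dim X$.
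\item If $X$ is connected and paracompact, there is a $B$-linear, $\phi$-equivariant isomorphism
\[\rg(X_\eet,{\rm L}\eta_t\R\nu_*\BB)\simeq(\rg_\hk(X)\sot B_{\log})^{N=0}.\]
Here $B_{\log}=B[u]$, with $\phi(u)=pu$ and $N=\pm\partial/\partial u$.
\end{enumerate}
\end{theorem}

By (1) and descent along $X_\bullet$, the operator $N$ is nilpotent on each $H^j_\hk(X)$. Since $B_{\log}$ is flat, the operator $\exp(\mp uN)$ then gives a $B$-linear, $\phi$-equivariant isomorphism
\begin{equation}\label{BHK}
H^j_B(X)\simeq H^j_\hk(X)\sot B.
\end{equation}

\subsection{Slopes}
We will deduce the following from \eqref{BHK}.

\begin{proposition}\label{slope}
The $B$-module $H^{i+1}_B(X)$ is $t$-torsion-free, and $\phi-p^i$ is surjective on $H^i_B(X)$.
\end{proposition}

The first claim is immediate, because $B/t=\prod_\Z C$ is a Fr\'echet space and hence flat. The second needs some preparation.

Recall that $B$ is the completion of $A_{\inf}[1/p[p^\flat]]$ for the norms $|\sum[x_n]p^n|_\rho=\sup_n|x_n|\rho^n$, $0<\rho<1$. Put
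\[|x|^-_\rho=\sup_{n\geq0}|\phi^{-n}x|_\rho,\qquad|x|^+_\rho=\sup_{n\geq0}|(p^{-i-1}\phi)^nx|_\rho.\]
Let $B^\pm\subset B$ be the subspace on which all the $|\cdot|^\pm_\rho$ are finite. By the maximum principle countably many $\rho$ suffice, so $B^\pm$ is a Fr\'echet space. The operators $\phi^{-1}$ on $B^-$ and $p^{-i-1}\phi$ on $B^+$ do not increase the norms.

The map $B^+\oplus B^-\to B$ is surjective. To see this, take $x\in A_{\inf}[1/p[p^\flat]]$. Let $x^+$ be the sum of its terms with $|x_n|\leq1/2$, and let $x^-$ be the sum of the others. Then
\[|\phi^{-n}x^-|_\rho\leq2|x|_\rho,\qquad|\phi^nx^+|_\rho\leq2^{1-p^n}|x|_\rho\qquad(n\geq0).\]
So $|x^\pm|_\rho^\pm\leq c_\rho|x|_\rho$, with $c_\rho$ independent of $x$. Every element of $B$ is a convergent sum of such elements $x$, and the claim follows.

By a $\phi$-module we mean a solid $\bF$-vector space $H$ with a $\sigma$-semilinear automorphism $\phi$. We put $V=p^i\phi^{-1}$. Let $\sS$ be the class of $\phi$-modules $H$ for which both operators
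\[1-V\otimes\phi^{-1}\ \text{ on }H\sot B^-,\qquad1-V^{-1}\otimes\phi\ \text{ on }H\sot B^+\]
are bijective. By flatness of $B^\pm$, this class is stable under kernels and cokernels of morphisms. For a solid $\Q_p$-vector space $L$, we write $L_{\bF}$ for $L\sot_{\Q_p}\bF$ with $\phi=p^i\otimes\sigma$.

\begin{lemma}\label{formal}
Let $S\in\sS$.
\begin{enumerate}
\item The operator $\phi-p^i$ is surjective on $S\sot B$ and on $L_{\bF}\sot B$.
\item Every morphism of $\phi$-modules $L_{\bF}\to S$ is zero.
\end{enumerate}
\end{lemma}
\begin{proof}
The image of $\phi-p^i$ on $S\sot B$ contains the images of $S\sot B^-$ and $S\sot B^+$, so it is everything. On $L_{\bF}\sot B=L\sot_{\Q_p}B$, the operator is $p^i\otimes(\phi-1)$, which is surjective.

For (2), note that $\bF$ is closed in $B^-$. The quotient is flat, so $S$ injects into $S\sot B^-$. Hence $1-V$ is injective on $S$, whereas it vanishes on $L$.
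\end{proof}

\begin{lemma}\label{local}
Let $Y$ be a small affinoid. For $j<i$ we have $H^j_\hk(Y)\in\sS$. Moreover
\[H^i_\hk(Y)=L_{\bF}\oplus S,\qquad\dim_{\Q_p}L<\infty,\quad S\in\sS,\]
and this decomposition is functorial in $Y$. The modules $S$ and $H^j_\hk(Y)$ are cokernels of maps of Banach spaces.
\end{lemma}
\begin{proof}
(i) \emph{An explicit complex.} Lift the special fibre to a $p$-completely \'etale algebra $R$ over
\[R^\Box=W[T_0,\dots,T_r,T_{r+1}^{\pm1},\dots,T_d^{\pm1}]/(T_0\cdots T_r).\]
Let $\phi_R$ be the Frobenius lift with $\phi_R(T_a)=T_a^p$. The non-zero monomials of $R^\Box$ are indexed by the lattice $\Lambda=\Z^{d+1}/\Z(e_0+\dots+e_r)$. The log-crystalline cohomology is computed by the log de Rham complex $\omega^\bullet=R\otimes\wedge^\bullet\Lambda$, on which Frobenius acts by $p^j\phi_R\otimes1$ in degree $j$ \cite{HK94}. So $\rg_\hk(Y)$ is the complex of Banach spaces $\omega^\bullet[1/p]$.

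By \'etaleness, $R=R\otimes_{R^\Box,\phi_R}R^\Box$. Thus $R$ is graded by $\Lambda/p$, with degree zero part $\phi_R(R)$. Let $\psi:R\to R$ be the projection to this part, followed by $\phi_R^{-1}$. Extend it to $\omega^j$ as $\psi\otimes1$. Then
\[\psi(\phi_R(f)g)=f\psi(g),\qquad\psi d=p\,d\psi.\]
Hence the operators $p^{i-j}\psi$ on $\omega^j[1/p]$ form a map of complexes, and this map induces $V$ on cohomology.

Let $Z^j\subset\omega^j$ be the module of cocycles, so that $H^j_\hk(Y)$ is the cokernel of $\omega^{j-1}[1/p]\to Z^j[1/p]$. The operator $p^{-i}\phi\otimes\phi=p\phi\otimes p^{-i-1}\phi$ is a contraction on both of these spaces tensored with $B^+$. So the condition on $B^+$ holds for every $j$. For $j<i$, the operator $p^{i-j}\psi\otimes\phi^{-1}$ is a contraction on $\omega^j[1/p]\sot B^-$ and on $Z^j[1/p]\sot B^-$. This proves the claim for $j<i$.

(ii) \emph{The operator $\psi$ modulo $p$.} We use the contraction argument of Anderson \cite{And00}. Choose algebra generators $x_1,\dots,x_s$ of $R/p$, and let $F_n$ be the span of the monomials of degree $\leq n$ in them. Every monomial is a $p$-th power times one of finitely many monomials. Therefore $\psi(F_n)\subset F_{\lfloor n/p\rfloor+b}$ for some constant $b$. The finite dimensional space $\Theta=F_{2b}\otimes\wedge^i\Lambda$ is thus stable under $\psi$, and every element of $\omega^i/p$ is sent into $\Theta$ by a power of $\psi$.

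(iii) \emph{Degree $i$.} The module $Z^i$ is $p$-adically complete and stable under $\psi$, and $Z^i/p\subset\omega^i/p$. By (ii), every finitely generated $W[\psi]$-submodule of $Z^i/p$ has finite length over $W$. The skew polynomial ring $W[\psi]$ is noetherian, so the same holds for $Z^i/p^n$. Fitting's lemma therefore splits $Z^i/p^n$ into a part on which $\psi$ is bijective and a part on which it is locally nilpotent. In the limit we get $Z^i=Z'\oplus Z''$, where $\psi$ is bijective on $Z'$ and $\psi^n\to0$ pointwise on $Z''$.

We have $Z'/p\subset\Theta$, so $Z'$ is finite free over $W$. As $\overline k$ is algebraically closed, $Z'$ has a basis fixed by $\psi$. Since $\psi^nd=p^nd\psi^n$, we have $d\omega^{i-1}\subset Z''$. This gives the decomposition, with $L_{\bF}=Z'[1/p]$ and $S={\rm coker}(\omega^{i-1}[1/p]\to Z''[1/p])$. Both summands are stable under the automorphism $V$, hence under $\phi$.

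On $Z''[1/p]\sot B^-$, the powers of $\psi\otimes\phi^{-1}$ do not increase the norms. They tend to zero on pure tensors, hence on every element. Their sum is a continuous inverse of $1-\psi\otimes\phi^{-1}$. Together with (i), this shows that $S\in\sS$.

(iv) \emph{Functoriality.} Let $Y_1\to Y$ be a map of small affinoids, and write $H^i_\hk(Y_1)=L_{1,\bF}\oplus S_1$. The component $L_{\bF}\to S_1$ vanishes by Lemma~\ref{formal}. The composite $Z''[1/p]\to S\to L_{1,\bF}$ is a continuous map of Banach spaces that commutes with $V$. But $V^n\to0$ pointwise on its source, and $V$ is an isometry on its target. So this component vanishes too.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{slope}]
The group $H^i_\hk(X)$ is also $H^i$ of the totalisation of $\tau^{\leq i}\rg_\hk(X_\bullet)$. The associated spectral sequence has $E_1^{a,b}=H^b_\hk(X_a)$ for $b\leq i$, and $E_1^{a,b}=0$ for $b>i$.

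Each $E_1^{a,b}$ is a countable product of modules as in Lemma~\ref{local}. Products are exact, and the completed projective tensor product commutes with countable products of Fr\'echet spaces. Hence $-\sot B^\pm$ commutes with countable products of cokernels of maps of Banach spaces. It follows that $E_1^{a,b}\in\sS$ for $b<i$. It also follows that the top row is a direct sum of complexes
\[E_1^{\bullet,i}=L^\bullet_{\bF}\oplus S^\bullet,\qquad S^a\in\sS.\]

So, for $r=2$, the terms $E_r^{a,b}$ with $b<i$ lie in $\sS$, and $E_r^{a,i}$ is the direct sum of $H^a(L^\bullet)_{\bF}$ and an object of $\sS$. By Lemma~\ref{formal}(2), the differential $d_r$ kills $H^a(L^\bullet)_{\bF}$. By induction the same description holds on all later pages.

Thus $H^i_\hk(X)$ has a finite filtration whose graded pieces have the form $L_{\bF}\oplus S$ with $S\in\sS$. We conclude by Lemma~\ref{formal}(1) and \eqref{BHK}.
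\end{proof}

\subsection{Proof of Theorem~\ref{closed}}
Represent $\R\nu_*\BB$ by a complex $\sF$ of $t$-torsion-free sheaves of $B$-modules, in degrees $\geq0$, with a semilinear automorphism $\phi$. (Truncate a flat resolution over the skew ring $B[\phi^{\pm1}]$.) Put
\[M=\eta_t\sF,\qquad M^a=\{x\in t^a\sF^a: dx\in t^{a+1}\sF^{a+1}\},\qquad M_j=M\cap t^j\sF.\]
For a complex $\mathscr K$ with an action of $\phi$, set
\[\Phi(\mathscr K)=\rg\big(X_\eet,{\rm fib}(\phi-p^{i+1}:\mathscr K\to\mathscr K)\big).\]
By \eqref{fund}, division by $t^i$ identifies $\Phi(t^i\sF)$ with $\rg(X,U^\flat)$.

By \eqref{modt}, we have $\mathscr H^b(\sF/t)=\prod_\Z\Omega^b$, with $\phi$ acting as the shift. For every $r$, the operator $\phi-p^r$ is surjective on this sheaf, and projection to the factor of index $0$ identifies its kernel with $\Omega^b$. By Lemma~\ref{bock}, the Bockstein map $\beta$ of $\sF/t$ is $p^nd$ on the factor of index $n$.

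(i) \emph{The quotient $P=M_i/tM_{i-1}$} (compare \cite[Prop.\,6.12]{BMS18}). We have $P^a=0$ for $a\leq i-2$. If $y\in\sF^{i-1}$ and $dy\in t\sF^i$, then $t^iy\in tM_{i-1}$. So $\mathscr H^{i-1}(P)=0$. In degree $i$, the cocycles of $P$ are represented by the elements $t^iy$ with $dy\in t^2\sF^{i+1}$. We claim that $t^iy\mapsto[y]$ is an isomorphism
\[\mathscr H^i(P)\simeq\Ker\big(\beta:\mathscr H^i(\sF/t)\to\mathscr H^{i+1}(\sF/t)\big).\]
If $\beta[y]=0$, then locally $dy=t\,dz+t^2w$, and $t^i(y-tz)$ is a preimage of $[y]$. If $dy\in t^2\sF^{i+1}$ and $y=dz+tw$, then $dw\in t\sF^{i+1}$, so $t^iy\in d(t^iz)+tM^i$. This proves the claim.

It follows that $H^i\Phi(P)=\Omega^i(X)^{d=0}$. By construction, the map $H^i\Phi(M_i)\to H^i\Phi(P)$ is the composite
\[H^i\Phi(M_i)\to H^i\Phi(t^i\sF)=H^i(X,U^\flat)\to\Omega^i(X).\]
So it suffices to show that this map is surjective. Equivalently, we must show that $H^{i+1}\Phi(tM_{i-1})\to H^{i+1}\Phi(M_i)$ is injective. As $M_i\subset M$, it is enough to show that both maps
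\begin{equation}\label{two}
H^{i+1}\Phi(tM_{i-1})\to H^{i+1}\Phi(tM)\to H^{i+1}\Phi(M)
\end{equation}
are injective.

(ii) \emph{The first map in \eqref{two}.} Division by $t^j$ identifies $M_j/M_{j+1}$ with $\tau^{\leq j}(\sF/t)$. Therefore $\Phi(tM/tM_{i-1})$ is a successive extension of complexes $\rg(X,\Omega^b)[-b]$ with $0\leq b\leq i-2$. Its $H^i$ vanishes by \eqref{hyp}.

(iii) \emph{The second map in \eqref{two}.} Division by $t$ gives an exact sequence
\[0\to H^i_B(X)/(\phi-p^i)\to H^{i+1}\Phi(tM)\to H^{i+1}_B(X)^{\phi=p^i}\to0.\]
The left term vanishes by Proposition~\ref{slope}. The composite $H^{i+1}\Phi(tM)\to H^{i+1}\Phi(M)\to H^{i+1}_B(X)$ is then multiplication by $t$ on the right term. It is injective by the same proposition.\qed

\section{The image of $\HTlog$}
\begin{proof}[Proof of Theorem~\ref{main}]
The image of $c:H^i(X,G)\to H^{i+1}(X,\Z_p)$ is the kernel of the map to $H^{i+1}(X,G^\flat)$. So Proposition~\ref{curv} gives, for every smooth $X$,
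\begin{equation}\label{dim}
d(\im(\HTlog_G))=\sI^i_G(X).
\end{equation}
By Theorem~\ref{closed}, all closed forms lie in $\im(\HTlog_U)\subset\im(\HTlog)$. This gives the exact sequence. By Lemma~\ref{integral}, $\sI^i_G(X)$ consists of integral forms and has no non-zero $p$-divisible subgroup. The last assertion follows.
\end{proof}

Let $\Pic_v(X)_0$ be the kernel of $\iota\circ c:\Pic_v(X)\to H^2(X,\Q_p)$, and let $\Pic_{\rm an}(X)_0$ be its intersection with $\Pic_{\rm an}(X)$.

\begin{corollary}\label{pic0}
For every smooth rigid space $X$, there is an exact sequence
\[0\to\Pic_{\rm an}(X)_0\to\Pic_v(X)_0\xrightarrow{\HTlog}\Omega^1(X)^{d=0}\to0.\]
\end{corollary}
\begin{proof}
The image of $\Pic_v(X)_0$ consists of closed forms by Proposition~\ref{curv}. By Theorem~\ref{closed}, every closed form comes from $H^1(X,U^\flat)$, and $c$ kills such classes. The rest is \eqref{heuer}.
\end{proof}

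Assume now that $H^a(X,\Omega^b)=0$ for all $a>0$ and all $b$, as is the case for Stein spaces and affinoids. Then $\HT:H^i(X,\so)\to\Omega^i(X)$ is bijective. The exact sequences
\[0\to\Q_p\to U^\flat\to\so\to0,\qquad0\to\Q_p\to(\so^\times)^\flat\to\so^\times[1/p]\to0\]
give connecting maps
\[\Exp:\Omega^i(X)\to H^{i+1}(X,\Q_p),\qquad c_\Q:H^i_\eet(X,\so^\times[1/p])\to H^{i+1}(X,\Q_p).\]
For Stein spaces, the first is the map of Theorem~\ref{egn}, by \cite[\S3.2]{EGN}.

\begin{corollary}\label{stein}
Under this assumption, $\Exp$ induces isomorphisms
\begin{align*}
\im(\HTlog_U)/\Omega^i(X)^{d=0}&\simeq\im(\Exp)\cap\im(\iota),\\
\im(\HTlog)/\Omega^i(X)^{d=0}&\simeq\im(\Exp)\cap\big(\im(\iota)+\im(c_\Q)\big).
\end{align*}
\end{corollary}
\begin{proof}
By Theorem~\ref{closed}, the kernel of $\Exp$ is $\Omega^i(X)^{d=0}$. Pushing out the two sequences along $\Q_p\to\mu_{p^\infty}$ gives
\begin{equation}\label{mu}
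0\to\mu_{p^\infty}\to U\to\so\to0,\qquad0\to\mu_{p^\infty}\to\so^\times\to\so^\times[1/p]\to0.
\end{equation}
So a class in $H^i(X,\so)$ lifts to $U$ if and only if its boundary in $H^{i+1}(X,\Q_p)$ lies in $\im(\iota)$. The same holds for lifting a class in $H^i(X,\so^\times[1/p])$ to $\so^\times$. The first formula follows.

By \eqref{higher} and the Leray spectral sequence, the classes in $H^i(X,\so^\times[1/p])$ with edge image $\omega$ are the classes $\exp(\HT^{-1}\omega)+\lambda$, where $\lambda$ comes from the \'etale site. The boundary of such a class is $\Exp(\omega)+c_\Q(\lambda)$. This gives the second formula.
\end{proof}

\section{Examples}\label{examples}
The four parts of this section prove the four parts of Theorem~\ref{second}.

\subsection{Algebraic and almost proper varieties}
Let $X$ be smooth and Zariski open in a proper rigid space. By Nagata's theorem, this includes smooth algebraic varieties. By resolution of singularities \cite{Tem18}, we can write $X=\overline X\setminus E$, with $\overline X$ smooth and proper and $E$ a strict normal crossing divisor. The forms in $\sI^i_G(X)$ are integral by Lemma~\ref{integral}, and exact by \eqref{dim}. So Theorem~\ref{second}(1) follows from Theorem~\ref{main} and the next lemma.

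\begin{lemma}
An integral exact form $\xi\in\Omega^j(X)$ is zero.
\end{lemma}
\begin{proof}
By \cite[Th.\,1.18]{Kie67}, $\overline X$ is covered by affinoids $S\times{\rm Spa}\,C\langle T_1,\dots,T_r\rangle$, with $S$ smooth, on which $E$ is given by $T_1\cdots T_r=0$. On such a chart, write $\xi=\sum_{m\in\Z^r}T^m\xi_m$. Here $\xi_m$ is a combination of the $\dlog T_I$ whose coefficients are forms on $S$.

Restrict $\xi$ to the product of an open polycircle $S'\subset S$ with the circles $|T_a|=|\varpi_a|\leq1$. We find that $\varpi^m\xi_m|_{S'}$ is bounded independently of the $\varpi_a$. If $m_a<0$ for some $a$, let $\varpi_a\to0$; this gives $\xi_m=0$. Thus $\xi\in H^0(\overline X,\Omega^j(\log E))$.

The logarithmic Hodge-de Rham spectral sequence of $(\overline X,E)$ degenerates at $E_1$. This is due to Deligne \cite{Del71} for algebraic pairs and to Shao \cite{Sha25} for proper rigid pairs over $C$. Hence $H^0(\overline X,\Omega^j(\log E))$ injects into $H^j(\overline X,\Omega^\bullet(\log E))$. By \cite{Kie67}, the latter group is $H^j_\dr(X)$, in which the class of $\xi$ is zero.
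\end{proof}

By the Leray spectral sequence, the kernel of $H^2_\eet(X,\so^\times)\to H^2_v(X,\so^\times)$ is therefore $\Omega^1(X)/\Ker d$ for all such $X$.

\subsection{Polydiscs}
Let $X$ be the open unit polydisc $D^n$ or the closed one $\overline D^n$. In the first case put $\WW_X=1+z\so_C[[z]]$. In the second put $\WW_X=\{1+zg: g\in C\langle z\rangle,\ \|g\|<1\}$. In both cases $\WW_X$ is a $\Z_{(p)}$-module, and $\log$ embeds it in $zC[[z]]$.

For $m\in\N^n$, let $J(m)=\{a:m_a\neq0\}$. Every $\omega\in\Omega^i(X)$ has an expansion
\[\omega=\sum_{m\in\N^n}T^m\omega_m,\qquad\omega_m\in C\otimes\wedge^i\Z^{J(m)},\]
where the basis vector $e_a$ stands for $\dlog T_a$. For $m$ primitive, that is, with coprime entries, put $Q_m=\Z^{J(m)}/\Z m$. Writing a bar for the projection to $C\otimes\wedge^iQ_m$, define
\[\rho_m(\omega)=\sum_{l\geq1}z^l\,\overline\omega_{lm}\in zC[[z]]\otimes\wedge^iQ_m.\]
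Since $d(T^m\omega_m)=T^m\,m\wedge\omega_m$, the form $\omega$ is closed if and only if all the $\rho_m(\omega)$ vanish.

\begin{theorem}\label{disc}
Let $X$ be $D^n$ or $\overline D^n$, and let $i\geq1$. Then $\HTlog$ and $\HTlog_U$ have the same image. A form $\omega$ lies in this image if and only if
\[\rho_m(\omega)\in\log(\WW_X)\otimes\wedge^iQ_m\qquad\text{for all primitive }m.\]
For $X=D^n$, the $\rho_m$ induce an isomorphism $\sI^i_G(X)\simeq\prod_m\WW(\so_C)\otimes\wedge^iQ_m$.
\end{theorem}

The classes that we need are analogues of the Dennis-Stein symbols of algebraic $K$-theory.

\begin{lemma}\label{symbol}
Let $|I|=i$, and let $u\in U(X)$ be equal to $1$ on the divisor $T_I=0$. Then $\log(u)\,\dlog T_I$ lies in $\im(\HTlog_U)$.
\end{lemma}
\begin{proof}
Say $I=\{1,\dots,i\}$. Let $X_\infty\to X$ be the $v$-cover obtained by adjoining compatible $p$-power roots of $T_1,\dots,T_i$. The group $\Gamma=\Z_p^i$ acts on it, with coordinate characters $\chi_1,\dots,\chi_i$. For each $j$, the action map from $\Gamma^j\times X_\infty$ to the $(j+1)$-fold fibre product of $X_\infty$ over $X$ is quasi-compact and surjective, hence a $v$-cover. It is injective on geometric points away from $T_I=0$.

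Consider the section $u^{\chi_1(\gamma_1)\cdots\chi_i(\gamma_i)}$ of $U$ on $\Gamma^i\times X_\infty$. It equals $1$ over $T_I=0$. Equality of sections of $U$ can be checked on geometric points, so this section descends to the fibre product. It is a \v Cech cocycle, because its pullback is the group cocycle $u\cup\chi_1\cup\dots\cup\chi_i$. Away from $T_I=0$, its class is $\pm u\cup\delta(T_1)\cup\dots\cup\delta(T_i)$. So $\HTlog_U$ sends the class to $\pm\log(u)\dlog T_I$ on a Zariski dense open set, hence everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{disc}]
(i) \emph{The condition is sufficient.} For each primitive $m$, choose an index $a(m)$ with $p\nmid m_{a(m)}$. The $e_I$ with $I\subset J(m)\setminus\{a(m)\}$ and $|I|=i$ form a basis of $\wedge^iQ_m\otimes\Z_{(p)}$. So $\rho_m(\omega)=\sum_I\log(u_{m,I})e_I$ with $u_{m,I}\in\WW_X$. Put
\[u_I=\prod_mu_{m,I}(T^m).\]
In the open case, the product converges in $1+T_I\so_C[[T]]\subset U(X)$. In the closed case, $\|\log u_{m,I}\|\to0$ because the coefficients of $\omega$ tend to zero. Hence $u_{m,I}\to1$, and the product again converges in $U(X)$.

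The form $\omega-\sum_I\log(u_I)\dlog T_I$ is killed by all the $\rho_m$, so it is closed. By Theorem~\ref{closed} and Lemma~\ref{symbol}, $\omega\in\im(\HTlog_U)$. In the open case the $u_{m,I}$ can be chosen arbitrarily. This gives the last assertion of the theorem, once we know that the condition is necessary.

(ii) \emph{The condition is necessary.} The open case follows from the closed case, applied to the polydiscs of radius $|\varpi|\to1$. So let $X=\overline D^n$ and $\omega=\HTlog(\alpha)$. By \cite[Lem.\,5.29]{EGN}, $H^i(X,\so^\times/U)=0$. We may therefore assume that $\alpha\in H^i(X,U)$.

The sheaf $U$ is acyclic on affinoid perfectoids. Indeed, $U^\flat$ is acyclic there by \eqref{fund}, and $H^j(-,\Z_p)$ vanishes there for $j\geq2$ by Artin-Schreier theory. So, in the notation of Section~\ref{circle}, $\alpha|_{\TT^n}$ is represented by a continuous cocycle $a:\Gamma^i\to1+A^{\circ\circ}$.

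Fix a primitive $m$, and choose a total group order on $\Q^n/\Q m$. Partition $\Z[1/p]^n$ into five subsemigroups $\Sigma_1,\dots,\Sigma_5$. The first three consist of the elements of $\Q_{>0}m$, of $\Q_{<0}m$ and of $\{0\}$. The last two consist of the elements with positive and with negative image in $\Q^n/\Q m$.

Every $u\in1+A^{\circ\circ}$ has a unique Birkhoff factorisation $u=u_1\cdots u_5$ with $u_j\in1+A_{\Sigma_j}^{\circ\circ}$, and $\|u_j-1\|\leq\|u-1\|$. For existence, note that dividing $u=1+x$ by $\prod_j(1+\pr_{\Sigma_j}x)$ leaves an error of norm $\leq\|x\|^2$, and iterate. For uniqueness, suppose that $\prod u_j=1$, and put $r=\max\|u_j-1\|$. Then $r=\|\sum(u_j-1)\|\leq r^2$, so $r=0$. Thus $u\mapsto u_1$ is a continuous $\Gamma$-equivariant homomorphism, and $\log u_1=\pr_{\Sigma_1}\log u$.

Take $\gamma_1,\dots,\gamma_i\in\Gamma$ vanishing on $m$. They act trivially on $A_{\Sigma_1}$. Put
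\[u=\prod_{\tau\in\mathfrak S_i}a(\gamma_{\tau(1)},\dots,\gamma_{\tau(i)})_1^{{\rm sgn}(\tau)}\in1+A_{\Sigma_1}^{\circ\circ}.\]
By \eqref{alt}, we have $\log u=\pm\langle\rho_m(\omega),\gamma_1\wedge\dots\wedge\gamma_i\rangle$, with $z=T^m$. This element is $\Gamma$-invariant. The logarithm is injective on $1+A^{\circ\circ}_{\Sigma_1}$, since its kernel on $1+A^{\circ\circ}$ consists of constants. So $u$ is $\Gamma$-invariant, which means that $u\in\WW_X$. Every linear form on $Q_m$ comes from some $\gamma$ vanishing on $m$. Hence all coordinates of $\rho_m(\omega)$ lie in $\log\WW_X$.
\end{proof}

\subsection{A Stein space where principal units do not suffice}
On $Y=D^2$, put $x=1+T_1$, $y=1+T_2$, and $\omega=p^{-1}\log(x)\,\dlog y$. The form $d\omega$ is not integral: it has norm $>1$ on polycircles of radius close to $1$.

Let $\mathscr A$ be the symbol algebra $(x,y)_{\zeta_p}$, an Azumaya algebra of degree $p$. Let $f:X\to Y$ be the space of idempotents of rank one in $\mathscr A$. It is smooth, and it is closed in $Y\times\mathbb A^{p^2}$, hence Stein. The map $f$ is the restriction to $Y$ of an \'etale locally trivial algebraic fibration over $\mathbb G_m^2$. Its fibre $F$ is the variety of idempotents of rank one in $M_p$, which is an affine space bundle over $\PP^{p-1}$.

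\begin{proposition}
The form $f^*\omega$ lies in $\im(\HTlog)$, but not in $\im(\HTlog_U)$.
\end{proposition}
\begin{proof}
Let $\xi=p^{-1}\log(x)\cup\delta(y)\in H^1(Y,\so)$, so that $\HT(\xi)=\omega$. Its boundary for the first sequence in \eqref{mu} is, up to sign, the image of the symbol $\delta(x)\cup\delta(y)\in H^2(Y,\mu_p)$. The Brauer class of this symbol is $\pm[\mathscr A]$, and $\mathscr A$ splits over $X$. By Kummer theory, the boundary of $f^*\xi$ is therefore also the boundary of some $\lambda\in H^1_\eet(X,\so^\times[1/p])$. Then $\exp(f^*\xi)-\lambda$ lifts to $\Pic_v(X)$, and $\HTlog$ sends the lift to $f^*\omega$.

Suppose that $f^*\omega=\HTlog_U(\alpha)$, and put $z=c(\alpha)$. Regard $F$ as the fibre over $x=y=1$. By the comparison theorem for algebraic morphisms (\cite{Ber95}, \cite[Th.\,3.8.1]{Hub96}, valid for $p$-torsion coefficients in characteristic $0$), we have $f_*\Z/p^n=\Z/p^n$ and $\R^1f_*\Z/p^n=0$. Moreover, $\R^2f_*\Z/p^n$ is a local system with fibre $H^2(F,\Z/p^n)$. Passing to the derived limit over $n$, we get an exact sequence
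\[0\to H^2(Y,\Z_p)\to H^2(X,\Z_p)\to H^2(F,\Z_p)=\Z_p\cdot c(\so(1)).\]

Let $F_1\subset F$ be the generic fibre of the $p$-adic completion of $F_{\so_C}$. It is an affinoid with good reduction, so $\Pic(F_1)=\Pic(F_{\overline k})=\Z\cdot\so(1)$ by \cite[Lem.\,6.2.4]{Lut16}. By Kummer theory, $H^2(F,\Z_p)$ injects into $H^2(F_1,\Z_p)$. On the other hand, $f^*\omega$ vanishes on $F_1$. So $\alpha|_{F_1}$ comes from $H^1(F_1,\mu_{p^\infty})$, and is torsion. It follows that $z|_F=0$, and so $z=f^*z_0$ for some $z_0\in H^2(Y,\Z_p)$.

Proposition~\ref{curv} now gives $d\omega=\dLog(z_0)$. This contradicts Lemma~\ref{integral}.
\end{proof}

\subsection{Exact forms outside the image}
Put $B_2=B_\dr^+/t^2$. This is a Banach ring, and it contains $\overline\Q$ canonically. A \emph{lift} of a smooth rigid space is a flat lift to $B_2$. We first construct a space without a lift. The method of blowing up a configuration of points and lines is borrowed from the examples of Achinger and Zdanowicz \cite{AZ17} in characteristic $p$. The next two lemmas are classical; the first goes back to von Staudt. By the \emph{frame} we mean the points $[1:0:0]$, $[0:1:0]$, $[0:0:1]$ and $[1:1:1]$.

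\begin{lemma}\label{staudt}
Let $q=[u:w:1]\in\PP^2(\overline\Q)$. There is a finite configuration of points and lines in $\PP^2(\overline\Q)$, containing $q$ and the frame, with the following property. Every lift of the configuration to $B_2$ that preserves incidences and is standard on the frame lifts $q$ to its canonical image in $\PP^2(B_2)$.
\end{lemma}
\begin{proof}
The frame determines the line at infinity, the diagonal, and the horizontal and vertical lines through any affine point. Represent a number $a$ by the point $(a,a)$. From $q$ we obtain $u$ and $w$.

Given $a,b,m$, the line through $(0,0)$ and $(1,m)$ meets the line at infinity in $[1:m:0]$. The line through $[1:m:0]$ and $(0,b)$ meets the vertical through $(a,a)$ in $(a,ma+b)$. In this way we can evaluate any polynomial with coefficients in $\N$ at $u$. Each step joins two distinct points or intersects two distinct lines. So each step lifts uniquely to $B_2$, where it computes the same polynomial.

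Write an integral minimal polynomial of $u$ as $P_1-P_2$ with $P_1,P_2\in\N[T]$, and include the constructions of $P_1(u)$ and $P_2(u)$ in the configuration. They end at the same point. Hence the lift $\wt u$ satisfies $P_1(\wt u)=P_2(\wt u)$, and it is the canonical lift by Hensel's lemma. Do the same for $w$.
\end{proof}

\begin{lemma}\label{blow}
Let $\pi:Y\to Z$ be the blow-up of a smooth space along a smooth centre $S$ of codimension $\geq2$, with exceptional divisor $E$. A lift $\wt Y$ induces lifts $\wt E\subset\wt Y$, $\wt S\subset\wt Z$ and $\wt\pi:\wt Y\to\wt Z$, such that $\wt\pi$ maps $\wt E$ to $\wt S$.
\end{lemma}
\begin{proof}
The divisor $E$ lifts because $H^1(E,\so_E(E))=0$. We have $\R\pi_*\so_Y=\so_Z$ and $\R\pi_*\so_E=\so_S$. So the sheaves $\pi_*\so_{\wt Y}$ and $\pi_*\so_{\wt E}$ define lifts of $Z$ and $S$, and the first surjects onto the second.
\end{proof}

\begin{proposition}\label{nolift}
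There is a smooth partially proper space $Y$ of dimension $5$ that has no lift.
\end{proposition}
\begin{proof}
(i) \emph{A function.} In $B_2$ we have $\zeta_{p^e}=[\varepsilon^{1/p^e}](1-t/p^e)$, and these elements are unbounded. Put
\[f(x)=\sum_{n\geq1}p^n\zeta_{p^{e_n}}\prod_{0<m<n}(x-p^m)\in\so_C\langle x\rangle.\]
The values $f(p^n)$ are algebraic. Choose the $e_n$ inductively so that the canonical images of the $f(p^n)$ in $B_2$ are unbounded.

(ii) \emph{The space.} Let $\Delta=D^3\setminus\{0\}$, with coordinates $x_1,x_2,x_3$. The \v Cech complex of the cover by the sets $x_a\neq0$ shows that $\so(\Delta)=\so(D^3)$ and $H^1(\Delta,\so)=0$. The points $b_n=(p^n,0,0)$, $n\geq1$, form a closed discrete subspace of $\Delta$.

Let $Z=\Delta\times\PP^2$. It has five disjoint sections: the constant sections $s_1,\dots,s_4$ given by the frame, and
\[s_5=[p(1+x_1):f(x_1):1].\]
In the fibre over $b_n$, take the configuration that Lemma~\ref{staudt} attaches to $s_5(b_n)$. Add a line $\ell_n$ that avoids the five points $s_j(b_n)$. Then add all intersection points of two of the lines.

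Let $Y_1$ be the blow-up of $Z$ along the five sections and the remaining points of all the configurations. The strict transforms of the lines are disjoint, and they form a locally finite family. Let $Y$ be the blow-up of $Y_1$ along them.

(iii) \emph{There is no lift.} Suppose that $Y$ lifts, and apply Lemma~\ref{blow} twice. We get lifts of $Y_1\to Z$, of both centres, and of the exceptional divisor of $Y_1$. Since $H^1(Z,T_Z)=0$, the lift of $Z$ is the trivial one, $\wt\Delta\times\PP^2$. The sections lift to sections $\wt s_j$. After applying an element of ${\rm PGL}_3(\wt\Delta)$, we may assume that $\wt s_1,\dots,\wt s_4$ are standard.

The lift of the strict transform of a line $\ell$ has only constant functions. So it maps to a point $\wt b_\ell\in\wt\Delta(B_2)$, and to a line $\wt\ell\subset\PP^2_{B_2}$. Let $a\in\ell$ be a point of the configuration. The strict transform meets the exceptional divisor over $a$ transversally, so their lifts meet in a $B_2$-point. If $a=s_j(b_n)$, this shows that $\wt s_j(\wt b_\ell)\in\wt\ell$. If $a$ is not on a section, it shows that the lift of $a$ lies in $\{\wt b_\ell\}\times\wt\ell$.

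Every other line over $b_n$ meets $\ell_n$ in a point of the second kind. So all the $\wt b_\ell$ are equal to a single point $\wt b_n$. By Lemma~\ref{staudt}, $\wt s_5(\wt b_n)$ is the canonical lift of $s_5(b_n)$.

Choose a lift $\wt f\in B_2\langle x\rangle$ of $f$, and write
\[\wt s_5=[p(1+x_1)+tg:\wt f(x_1)+th:1],\qquad g,h\in\so(\Delta)=\so(D^3).\]
The first coordinate gives $x_1(\wt b_n)=p^n-tg(b_n)/p$. The second then shows that the canonical image of $f(p^n)$ in $B_2$ is
\[\wt f(p^n)+t\big(h(b_n)-f'(p^n)g(b_n)/p\big).\]
This sequence is bounded, because $b_n\to0$ in $D^3$. This contradicts (i).
\end{proof}

Let $\kappa_Y\in{\rm Ext}^2(\Omega^1_Y,\so_Y)=H^2(Y,T_Y)$ be the class of $\tau^{\leq1}\R\nu_*\so$. Its relation with lifts is well known (compare \cite[\S7]{Guo23} and \cite[\S2]{Heu23}). We recall the direction that we need.

\begin{lemma}\label{kappa}
If $Y$ is smooth and $\kappa_Y=0$, then $Y$ has a lift.
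\end{lemma}
\begin{proof}
If $\kappa_Y=0$, there is a $v$-torsor $\mathscr L$ under $T_Y\otimes\so$ whose image in $H^0(Y,T_Y\otimes\Omega^1)$ is the identity. Cover $Y$ by affinoids $Y_\alpha$ that are \'etale over a polycircle, and choose lifts $\wt Y_\alpha$. Let $\mathscr L_\alpha$ be the Higgs-Tate torsor: the sheaf of continuous $B_2$-algebra maps $\so(\wt Y_\alpha)\to\BB_\dr^+/t^2$ that lift $\so(Y_\alpha)\to\so$. It is a torsor under $T_Y\otimes\so$. On the perfectoid cover it has the section $T_a\mapsto[T_a^\flat]$, which shows that its class is the identity, for a suitable sign of the action. As $Y_\alpha$ is affinoid, we can choose isomorphisms $\mathscr L_\alpha\simeq\mathscr L|_{Y_\alpha}$.

Over the affinoid $Y_\alpha\cap Y_\beta$, the isomorphisms between the two lifts form a torsor under $T_Y(Y_\alpha\cap Y_\beta)$. So do the isomorphisms $\mathscr L_\alpha\simeq\mathscr L_\beta$. The natural map between these two sets is equivariant up to sign, hence bijective. Therefore the gluing data of $\mathscr L$ glue the $\wt Y_\alpha$.
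\end{proof}

\begin{proof}[Proof of Theorem~\ref{second}(4)]
Let $Y$ be as in Proposition~\ref{nolift}, so that $\kappa_Y\neq0$. Let $Y'$ be the cotangent bundle of $Y$, and let $\eta$ be its tautological $1$-form. We write $d_2$ for the differential in the Leray spectral sequence for $\nu$ and $\so$.

By functoriality, $d_2\eta\in H^2(Y',\so)$ is the image of $\kappa_Y$ under the map that views a vector field on $Y$ as a linear function on $Y'$. Taking the linear term along the zero section is a left inverse to this map. Hence $d_2\eta\neq0$.

Let $X=Y'\times\mathbb A^{i-1}$, with coordinates $y_1,\dots,y_{i-1}$ on the second factor, and put
\[\omega=d(y_1\eta)\wedge dy_2\wedge\dots\wedge dy_{i-1}.\]
This is an exact $i$-form. The map $d_2$ is a derivation, and it kills the $y_a$ and the $dy_a$, since they come from affine space. So the component of $d_2\omega\in H^2(X,\Omega^{i-1})$ along $dy_1\wedge\dots\wedge dy_{i-1}$ is, up to sign, the pullback of $d_2\eta$. Thus $d_2\omega\neq0$.

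Since $i-1\geq1$, the maps $\so\leftarrow U\to\so^\times$ and \eqref{higher} identify this differential with the differential $E_2^{0,i}\to E_2^{2,i-1}$ for $\so^\times$. The latter vanishes on the image of the edge map. Hence $\omega\notin\im(\HTlog)$.
\end{proof}

\begin{thebibliography}{BMS18}
\bibitem[AZ17]{AZ17} P.~Achinger, M.~Zdanowicz, \emph{Some elementary examples of non-liftable varieties}, Proc. Amer. Math. Soc. 145 (2017).
\bibitem[And00]{And00} G.~Anderson, \emph{An elementary approach to $L$-functions mod $p$}, J. Number Theory 80 (2000).
\bibitem[Ber95]{Ber95} V.~Berkovich, \emph{On the comparison theorem for \'etale cohomology of non-Archimedean analytic spaces}, Israel J. Math. 92 (1995).
\bibitem[BMS18]{BMS18} B.~Bhatt, M.~Morrow, P.~Scholze, \emph{Integral $p$-adic Hodge theory}, Publ. Math. IH\'ES 128 (2018).
\bibitem[Bos21]{Bos21} G.~Bosco, \emph{On the $p$-adic pro-\'etale cohomology of Drinfeld symmetric spaces}, arXiv:2110.10683.
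\bibitem[Bos23]{Bos23} G.~Bosco, \emph{Rational $p$-adic Hodge theory for rigid-analytic varieties}, arXiv:2306.06100.
\bibitem[CN20]{CN20} P.~Colmez, W.~Nizio{\l}, \emph{On $p$-adic comparison theorems for rigid analytic varieties, I}, M\"unster J. Math. 13 (2020).
\bibitem[CN21]{CN21} P.~Colmez, W.~Nizio{\l}, \emph{On the cohomology of $p$-adic analytic spaces, I: The basic comparison theorem}, arXiv:2104.13448.
\bibitem[Del71]{Del71} P.~Deligne, \emph{Th\'eorie de Hodge, II}, Publ. Math. IH\'ES 40 (1971).
\bibitem[EGN]{EGN} V.~Ertl, S.~Gilles, W.~Nizio{\l}, \emph{On the $v$-Picard group of Stein spaces}, arXiv preprint (2023).
\bibitem[FS21]{FS21} L.~Fargues, P.~Scholze, \emph{Geometrization of the local Langlands correspondence}, arXiv:2102.13459.
\bibitem[Ger24]{Ger24} L.~Gerth, \emph{A Hodge-Tate decomposition with rigid analytic coefficients}, arXiv:2411.07366.
\bibitem[GJ26]{GJ26} S.~Gilles, D.~Junger, \emph{$\mathbb G_m$-cohomology of $p$-adic Stein spaces}, arXiv:2605.04696.
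\bibitem[Guo23]{Guo23} H.~Guo, \emph{Hodge-Tate decomposition for non-smooth spaces}, J. Eur. Math. Soc. 25 (2023).
\bibitem[Heu21]{Heu21} B.~Heuer, \emph{Line bundles on perfectoid covers: case of good reduction}, arXiv:2105.05230.
\bibitem[Heu22]{Heu22} B.~Heuer, \emph{Line bundles on rigid spaces in the $v$-topology}, Forum Math. Sigma 10 (2022); arXiv:2012.07918.
\bibitem[Heu23]{Heu23} B.~Heuer, \emph{A $p$-adic Simpson correspondence for smooth proper rigid varieties}, arXiv:2307.01303.
\bibitem[Hub96]{Hub96} R.~Huber, \emph{\'Etale cohomology of rigid analytic varieties and adic spaces}, Vieweg, 1996.
\bibitem[HK94]{HK94} O.~Hyodo, K.~Kato, \emph{Semi-stable reduction and crystalline cohomology with logarithmic poles}, Ast\'erisque 223 (1994).
\bibitem[Kie67]{Kie67} R.~Kiehl, \emph{Die de Rham Kohomologie algebraischer Mannigfaltigkeiten \"uber einem bewerteten K\"orper}, Publ. Math. IH\'ES 33 (1967).
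\bibitem[LB18]{LB18} A.-C.~Le Bras, \emph{Espaces de Banach-Colmez et faisceaux coh\'erents sur la courbe de Fargues-Fontaine}, Duke Math. J. 167 (2018).
\bibitem[L\"ut16]{Lut16} W.~L\"utkebohmert, \emph{Rigid geometry of curves and their Jacobians}, Springer, 2016.
\bibitem[Sch13]{Sch13} P.~Scholze, \emph{Perfectoid spaces: a survey}, arXiv:1303.5948.
\bibitem[Sha25]{Sha25} X.~Shao, \emph{On the pro-Kummer \'etale cohomology of $\mathbb B_{\rm dR}$}, arXiv:2501.16916.
\bibitem[Tem17]{Tem17} M.~Temkin, \emph{Altered local uniformization of Berkovich spaces}, Israel J. Math. 221 (2017).
\bibitem[Tem18]{Tem18} M.~Temkin, \emph{Functorial desingularization over $\Q$: boundaries and the embedded case}, Israel J. Math. 224 (2018).
\end{thebibliography}
\end{document}
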